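\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}[1]{\delta^{(#1)}}

\begin{document}

\title{\textbf{Worse Terms and Backloading in Competitive Credit: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Garrett (2026) study competitive lending to an agent who privately observes a random discount factor. They show that less patient types consume earlier and on worse terms, and that consumption can be inefficiently backloaded even under correct beliefs. We give a short, self-contained proof. At each history, the incentive constraints say only that a certain list of numbers is in increasing order, and the conclusions follow from two derivatives of the lender's cost. The argument also extends the backloading result from three periods to any finite horizon, and removes the hypothesis that the contract separates types.

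\emph{JEL classification}: D82, D86

\emph{Keywords}: credit, stochastic discounting, screening, pooling, backloading
\end{abstract}

\section{Introduction}

Credit contracts often penalise borrowers who postpone repayment. Heidhues and K\H{o}szegi (2010) trace this feature to naive present bias, and Gottlieb and Zhang (2021) examine such contracts over long horizons. Chatterjee and Garrett (2026, henceforth CG) obtain penalties of the same kind for a time-consistent agent whose patience is random. In their model, moreover, consumption tends to come too late.

This paper offers a simpler proof of CG's main result. They label no statement a theorem. We take the main result to be the one announced in their abstract and established for full-support beliefs: the equilibrium outcome is unique, less patient types consume earlier and on worse terms, and consumption is inefficiently backloaded. In their numbering, this comprises Proposition 5, Lemmas 3 and 4, Corollary 2 and Proposition 6. Our Proposition \ref{prop:main}, with Lemma \ref{lem:chain}, contains all of these. Its proof relies on no result from CG or elsewhere.

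\textbf{The existing proof.} The only earlier proof we know is CG's. It reduces the incentive constraints to local ones by two inductions. It then shows that upward constraints bind by estimating the cost of a finite perturbation, and deduces that lower types get worse terms. Backloading requires a second analysis, in which the binding constraints are substituted into a Lagrangian for the three-period problem. The resulting first-order conditions presuppose that no two types are pooled. To show that this can happen, CG work through a square-root example, using second differences and bounds that hold when the number of types is large.

\textbf{Our approach.} We describe a menu by each type's continuation value and by the slopes of the payoff schedule between adjacent types. Incentive compatibility then means that continuation values and slopes alternate along one increasing chain. Raising a slope saves the firm money. So each slope rises until it meets the next continuation value, which says that the upward constraint binds. If raising both together is not to save money, raising the continuation value must be costly, which says that consumption is backloaded. One inequality therefore delivers both findings.

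No Lagrangian is needed, and the horizon plays no role. Pooling is harmless, since we can always move the last of several equal terms upwards. As a result, backloading under correct beliefs no longer has to be verified through an example.

\textbf{Other results.} We also shorten the two longest proofs in CG. One establishes long-run inefficiency when the agent is in fact always impatient (Section \ref{sec:deg}). The other concerns the square-root example. Neither is used for the main result. We do not revisit CG's Propositions 1, 4 and 7 or their Corollary 3.

\subsection{Further literature}

The model and the results being reproved are CG's, and so are several ingredients. Raising a slope is an infinitesimal version of the transfer in their Lemma 4. We keep their convexity argument for uniqueness and their passage from binding constraints to worse terms. The principle behind that passage appears in Brito et al.\ (1990). Our treatment of competition condenses CG's undercutting argument and avoids the Theorem of the Maximum. For competition with private values more generally, see Pouyet et al.\ (2008).

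The chain is a finite form of the familiar link between incentive compatibility and convexity (Rochet, 1987). Minimising cost for a given promised payoff is standard in dynamic contracting (Thomas and Worrall, 1990), and shifting next period's utility by a constant goes back to Rogerson (1985). The pattern we find, with one extreme type undistorted and the others distorted in a common direction, is known in static taxation (Guesnerie and Seade, 1982; Hellwig, 2007). Farhi and Werning (2013) study a static problem with a privately known weight on future utility. Our contribution is to combine these tools into a short argument for CG's dynamic model, in which the two sides may hold different beliefs.

\section{General Model}\label{sec:model}

\textbf{Preferences and beliefs.} There are $T\ge3$ dates, one agent and $J\ge2$ firms. The firms face a gross interest rate $R\ge1$, at which the agent's income has present value $I_T>0$. Period utility $u:\mathbb{R}_+\to\mathbb{R}\cup\{-\infty\}$ is continuous, strictly increasing and strictly concave. It is twice continuously differentiable on $(0,\infty)$, with $u(c)\to\infty$ and $u'(c)\to0$ as $c\to\infty$. We write $\phi=u^{-1}$ for the strictly convex cost of providing a finite utility. If $u(0)$ is finite, $\phi'(u(0))$ denotes the right derivative.

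At each date $t<T$, the agent privately observes the factor $\delta_t$ by which he discounts date $t+1$ relative to date $t$. These factors are i.i.d.\ on $0<\dd1<\dots<\dd N$, where $N\ge2$, and ``type $n$'' means $\dd n$. Firms use the true probabilities $p_n$, with expectation $\E_F$. The agent uses probabilities $q_n>0$, with expectation $\E_A$. He is weakly optimistic about his patience:
\[
\sum_{m\le n}p_m\ \ge\ \sum_{m\le n}q_m\qquad\text{for all }n.
\]

\textbf{Competition.} Once the agent knows $\delta_1$, firms simultaneously offer deterministic mechanisms with finitely many messages. He either commits to one of them or consumes his income. The chosen firm collects his income and pays for his consumption. Following CG, we consider perfect Bayesian equilibria with pure offers and pure message strategies, in which ties between messages are resolved in the firm's favour.

\textbf{Plans and menus.} A \emph{plan} specifies a finite utility $v_t$ at each date, as a function of the reports made at dates $2,\dots,\min\{t,T-1\}$. Fix a date $t\in\{2,\dots,T-1\}$ and a history $H$ of earlier reports. The part of the plan that follows report $n$, from date $t$ onwards, is type $n$'s \emph{continuation}. The $N$ continuations form a \emph{menu}. Suppressing $t$ and $H$, define type $n$'s current utility, continuation value and payoff by
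\[
w_n=v_t(H,\dd n),\qquad
z_n=\E_A\Big[\sum_{\tau=t+1}^{T}\Big(\prod_{i=t+1}^{\tau-1}\delta_i\Big)v_\tau\,\Big|\,H,\dd n\Big],\qquad
U_n=w_n+\dd n z_n .
\]
By backward induction, truth-telling is optimal if and only if, at every such date and history,
\begin{equation}\label{eq:IC}
U_n\ \ge\ w_m+\dd n z_m\qquad\text{for all }m,n.
\end{equation}
We then call the plan \emph{incentive compatible}.

Given $\delta_1$, \emph{Problem P} is to choose an incentive-compatible plan to
\[
\text{maximise}\quad \E_A\Big[\sum_{t=1}^T\Big(\prod_{i<t}\delta_i\Big)v_t\,\Big|\,\delta_1\Big]
\qquad\text{subject to}\qquad
\E_F\Big[\sum_{t=1}^T\frac{\phi(v_t)}{R^{t-1}}\Big]\le I_T .
\]
This is CG's Problem IV. Its objective and incentive constraints are linear, and none of its constraints involves $\delta_1$. Note also that $v_1$ enters no incentive constraint, so any unspent budget can be used to benefit the agent.

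\begin{lem}\label{lem:eq}
Suppose Problem P has a solution for each initial type that occurs with positive probability. Then an equilibrium in direct mechanisms exists. In every equilibrium, the outcome for each such type solves Problem P.
\end{lem}

\section{Agent who is always impatient}\label{sec:deg}

In this section only, $N=2$, $p_1=1$ and $u(0)=0$. Let $\bar\delta=q_1\dd1+q_2\dd2$. Call a consumption path \emph{affordable} if its present value is at most $I_T$. The following reduction is due to CG (Lemma 2), who adapt an argument of Gottlieb and Zhang (2021).

\begin{lem}\label{lem:deg}
An equilibrium exists. In any equilibrium, realised consumption $c^E$ is the unique affordable path that maximises
\begin{equation}\label{eq:reduced}
\sum_{t=1}^{T-1}\bar\delta^{\,t-1}u(c_t)+\bar\delta^{\,T-2}\dd1u(c_T).
\end{equation}
\end{lem}

True welfare is $V(c)=\sum_{t=1}^T(\dd1)^{t-1}u(c_t)$. Let $c^B$ be the affordable path that maximises it. Since $\bar\delta>\dd1$, equilibrium gives too much weight to later dates. The next result is CG's Proposition 2 together with their Corollary 1.

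\begin{prop}\label{prop:cross}
(i) We have $c^E_1\le c^B_1$. If $c^E_t<c^B_t$, then $c^E_\tau>c^B_\tau$ for some $\tau>t$.

(ii) If $c^E_t\ge c^B_t$ and $c^E_t>0$, then $c^E_\tau\ge c^B_\tau$ for all $\tau>t$, strictly so when $t\le T-2$ and $c^E_\tau>0$.

(iii) If $c^B$ is strictly positive, then for some $t^*\in\{2,\dots,T-1\}$ the path $c^E$ lies strictly below $c^B$ before $t^*$ and strictly above it after $t^*$.
\end{prop}

The welfare loss survives as the horizon grows. CG prove this (their Proposition 3) in three cases, according to how $\bar\delta R$ compares with one. A single limiting argument covers all three.

\begin{prop}\label{prop:long}
Let income be $e>0$ per period, with $I_T\uparrow I_\infty<\infty$. Suppose $\dd1R\le1$ and $\bar\delta R\,\phi'(u(I_\infty))>\phi'(0)$. Then $\liminf_{T\to\infty}\,[V(c^B)-V(c^E)]>0$.
\end{prop}

\section{Findings under full support}\label{sec:main}

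We now allow any $N\ge2$ and any value of $u(0)$, and assume $p_n>0$ for all $n$. For a given menu, define the \emph{slopes}
\[
s_n=\frac{U_n-U_{n-1}}{\dd n-\dd{n-1}},\qquad n=2,\dots,N.
\]

\begin{lem}\label{lem:chain}
The constraints \eqref{eq:IC} are equivalent to those between adjacent types, and to the chain
\begin{equation}\label{eq:chain}
z_1\le s_2\le z_2\le s_3\le\dots\le s_N\le z_N .
\end{equation}
\end{lem}

The terms that type $n$ receives are measured by the firm's cost of his continuation,
\[
C_n=\E_F\Big[\sum_{\tau=t}^T\frac{\phi(v_\tau)}{R^{\tau-t}}\,\Big|\,H,\dd n\Big].
\]
The marginal costs of giving him utility at dates $t$ and $t+1$ are, respectively,
\[
x_n=\phi'(w_n),\qquad y_n=\frac1R\,\E_F\big[\phi'(v_{t+1})\,\big|\,H,\dd n\big].
\]
With positive consumption, efficient timing requires $y_n=\dd nx_n$. We can now state the main result.

\begin{prop}\label{prop:main}
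For each $\delta_1$, Problem P has a unique solution. An equilibrium exists, and every equilibrium gives initial type $\delta_1$ this solution. At every date $t\in\{2,\dots,T-1\}$ and every history, the solution has the following properties.
\begin{enumerate}
\item[(i)] \emph{Earlier consumption.} The utility $w_n$ is non-increasing in $n$, and $z_n$ is non-decreasing. Each type $n<N$ is indifferent between reports $n$ and $n+1$.
\item[(ii)] \emph{Worse terms.} If $m<n$, then $C_m\le C_n$. The inequality is strict unless the two types have the same continuation.
\item[(iii)] \emph{Backloading.} Suppose all consumption at dates $t$ and $t+1$ following the history is strictly positive, as it must be if $u(0)=-\infty$. Then $w_1>w_2$, and
\[
y_1=\dd1x_1,\qquad y_n>\dd nx_n\quad\text{for all }n\ge2 .
\]
Hence, ignoring incentive constraints, each type $n\ge2$ could be made strictly better off at the same cost by moving consumption from date $t+1$ to date $t$.
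\end{enumerate}
\end{prop}

The reason raising a slope saves money is that it moves current utility from impatient to patient types. Patient types consume less today, so their utility is cheaper to provide. The agent also gives them at least as much probability as the firm does.

For $T=3$ we have $y_n=\phi'(z_n)/R$, and part (iii) is CG's Proposition 6 without its separation hypothesis. Part (iii) also shows that an interior contract always contains a strict penalty, since $w_1>w_2$ implies $C_1<C_2$. With logarithmic utility, for instance, penalties and backloading both occur at every history, whether or not beliefs are correct.

Although full separation is no longer needed, the same two derivatives yield CG's Example 1, with an explicit bound in place of a sufficiently large $N$.

\begin{example}\label{ex}
Take $T=3$, $u(c)=\sqrt c$ and $p_n=q_n=1/N$, with equally spaced discount factors. If $N\ge\dd N/\dd1$, then all consumption is strictly positive, $w_n$ is strictly decreasing and $z_n$ is strictly increasing.
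\end{example}

\section{Conclusions}

Under full support, penalties for early consumption and inefficient delay have a common source: a steeper payoff schedule is cheaper for the firm. Because the argument concerns one history at a time and tolerates pooling, it applies at every horizon. It does rely on independence of the discount factors, which makes the cost of a continuation the same whichever type takes it.

\appendix
\section*{Appendix: Proofs}

\subsection*{Proof for Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
Take an equilibrium. The outcome for each initial type is an incentive-compatible plan, since the agent can always behave as if his later types were different.\footnote{Its utilities are finite. Whether the agent can secure a finite payoff does not depend on $\delta_1$. If he could not, the least profitable firm, which earns at most $I_T/2$, could earn nearly $I_T$ by offering a small constant consumption.} Let $X$ be the expected profit on the plan he ends up with. This is a random variable with finitely many values, and some firm earns at most $\E_F[X]/J$.

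Let that firm instead offer all the plans that occur with $X>0$, each with $v_1$ raised by a small $\varepsilon>0$. (If there are none, let it offer a constant plan that breaks even.) A type who used any of these plans now strictly prefers this firm. The plans he used remain among his best choices, and he resolves ties in the firm's favour. Any other type who accepts is also profitable. Letting $\varepsilon\to0$ gives
\[
\E_F[\max\{X,0\}]\le\E_F[X]/J,
\]
which forces $X=0$. So each type's plan is feasible in Problem P. If it were not optimal, a firm could offer a convex combination of a solution with a constant plan costing less than $I_T$. With a small weight on the latter, this would attract that type, and it would be strictly profitable whoever took it.

For existence, pick a solution for each initial type. We may assume that truth-telling in it respects the tie-breaking rule, because the plan induced by that rule has the same payoff and no greater cost. These solutions all break even, and each type weakly prefers his own. Let every firm offer the list. A deviating firm can attract a type only with an incentive-compatible plan worth at least as much to him as his solution. Such a plan is not strictly profitable, as otherwise raising $v_1$ would improve on the solution.
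\end{proof}

\subsection*{Proofs for Section \ref{sec:deg}}

\begin{proof}[Proof of Lemma \ref{lem:deg}]
Take an incentive-compatible plan. Let $c_t$ and $S_t$ be the date-$t$ consumption and payoff of an agent who has been impatient at every date so far. Only the path $c$ affects the firm's cost, and $S_{T-1}=u(c_{T-1})+\dd1u(c_T)$. In the menu he faces at date $t\in\{2,\dots,T-1\}$, the constraints $w_n\ge0$ and \eqref{eq:IC} give
\begin{equation}\label{eq:bound}
\dd1(w_n+\dd2z_n)\le\dd2(w_n+\dd1z_n)\le\dd2S_t,\qquad n=1,2.
\end{equation}
Therefore
\[
S_{t-1}=u(c_{t-1})+\dd1(q_1S_t+q_2U_2)\le u(c_{t-1})+\bar\delta S_t ,
\]
so $S_1$ is at most \eqref{eq:reduced}. Any path attains this bound. Working backwards, give a first patient report $w_2=0$, followed by a constant stream worth $z_2=S_t/\dd1$. The impatient type is then indifferent, and the patient type is truthful by \eqref{eq:bound} with $n=1$. Finally, \eqref{eq:reduced} is continuous and strictly concave on the compact convex set of affordable paths. It thus has a unique maximiser, and Lemma \ref{lem:eq} applies.
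\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
For $\kappa>0$, let $g(\kappa)$ maximise $\kappa u(c)-c$ over $c\ge0$. The function $g$ is continuous, equals zero for $\kappa\le\phi'(0)$, and is strictly increasing thereafter. Both paths exhaust the budget, and their first-order conditions give constants $\kappa^B,\kappa^E>0$ with
\begin{equation}\label{eq:paths}
c^B_t=g\big(\kappa^B(\dd1R)^{t-1}\big),\qquad c^E_t=g\big(r_t\,\kappa^B(\dd1R)^{t-1}\big),
\end{equation}
where $r_t=(\kappa^E/\kappa^B)(\bar\delta/\dd1)^{\min\{t,T-1\}-1}$. So $c^E_t-c^B_t$ has the sign of $r_t-1$, unless both consumptions are zero. Since $r_1<\dots<r_{T-1}=r_T$, part (ii) follows. The differences have zero present value and can change sign only from negative to positive, which gives (i). In case (iii), zero present value forces $r_1<1<r_{T-1}$. Take $t^*$ to be the first date with $r_t\ge1$.
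\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
By \eqref{eq:paths}, $c^B$ is non-increasing, so $c_1^B\ge e$ and $c^B_t\le I_\infty$ for all $t$. The average of $c^B$ and $c^E$ is affordable, so its welfare is at most $V(c^B)$. Applying concavity at dates $t\ge2$ then gives
\[
V(c^B)-V(c^E)\ \ge\ 2u\Big(\frac{c^B_1+c^E_1}{2}\Big)-u(c^B_1)-u(c^E_1).
\]
Suppose the left side tends to zero along a sequence of horizons. By strict concavity, $c^B_1$ and $c^E_1$ have a common limit $c^*\in[e,I_\infty]$ along a subsequence. Then $\kappa^B$ and $\kappa^E$ both tend to $\kappa=\phi'(u(c^*))$. Pass to the limit in the two budget equations, using dominated convergence for $c^B$ and Fatou's lemma for $c^E$:
\[
\sum_{t\ge1}\frac{g\big(\kappa(\dd1R)^{t-1}\big)}{R^{t-1}}\ =\ I_\infty\ \ge\ \sum_{t\ge1}\frac{g\big(\kappa(\bar\delta R)^{t-1}\big)}{R^{t-1}} .
\]
The first terms agree. Each later term on the right exceeds its counterpart on the left unless both vanish, so they all vanish. Hence $c^*=I_\infty$ and $\kappa\bar\delta R\le\phi'(0)$, contrary to hypothesis.
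\end{proof}

\subsection*{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
For $m<n$, the two constraints between types $m$ and $n$ read
\[
z_m\le\frac{U_n-U_m}{\dd n-\dd m}\le z_n .
\]
Adjacent pairs give \eqref{eq:chain}. Conversely, the middle term is a weighted average of $s_{m+1},\dots,s_n$, and \eqref{eq:chain} places all of these in $[z_m,z_n]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Some constant plan is feasible. The feasible plans that do at least as well form a compact set: the budget bounds every utility above, and the payoff then bounds every utility below. So a solution exists. It is unique, since the average of two distinct solutions would leave some budget unspent. Lemma \ref{lem:eq} gives the claims about equilibrium.

Fix a date and a history, and let $K=\sum_np_nC_n$. The objective and the earlier incentive constraints depend on the menu only through $\sum_nq_nU_n$. Uniqueness therefore implies that
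\begin{equation}\label{eq:star}
\text{any other incentive-compatible menu with the same }\textstyle\sum_nq_nU_n\text{ has a larger }K.
\end{equation}
By \eqref{eq:IC} and \eqref{eq:chain}, $w_{n-1}-w_n\ge\dd{n-1}(z_n-z_{n-1})\ge0$. So $w_n$ and $x_n$ are non-increasing, and they fall strictly wherever $z_n$ rises.

\medskip
\textbf{Two derivatives.} We vary one term of the chain, holding fixed the other terms and $\sum_nq_nU_n$. Neither of the following moves affects incentives at later dates.

To raise $z_n$ by $\varepsilon$, add $\varepsilon$ to all of type $n$'s date-$(t+1)$ utilities and subtract $\dd n\varepsilon$ from $w_n$. Thus
\begin{equation}\label{eq:dz}
\frac{\partial K}{\partial z_n}=p_n\big(y_n-\dd nx_n\big).
\end{equation}

To raise $s_n$ by $\varepsilon$, write $h=\dd n-\dd{n-1}$, $P=\sum_{m<n}p_m$ and $Q=\sum_{m<n}q_m$. Subtract $h(1-Q)\varepsilon$ from $w_m$ for $m<n$, and add $hQ\varepsilon$ to $w_m$ for $m\ge n$. Let $A$ and $B$ be the $p$-weighted averages of $x_m$ over these two groups, respectively. Since $A\ge B\ge0$ and $1>P\ge Q>0$,
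\begin{equation}\label{eq:ds}
\frac{\partial K}{\partial s_n}=h\big[Q(1-P)B-(1-Q)PA\big]\le0 .
\end{equation}
The inequality is strict if $z_1<z_N$, because then $x_1>x_N$ and so $A>B$.

\medskip
\textbf{Part (i).} Suppose $s_n<z_n$. Then $z_{n-1}<z_n$, so the utilities $w_m$ with $m<n$ exceed $w_n$ and have room to fall. A small rise in $s_n$ preserves the chain and lowers $K$, contradicting \eqref{eq:star}. Hence $s_n=z_n$, which says that type $n-1$ is indifferent between reports $n-1$ and $n$.

\medskip
\textbf{Part (ii).} Suppose type $m$ is indifferent between his continuation and a different one belonging to type $n$. Giving him the latter changes no payoff and creates no new option, so \eqref{eq:star} yields $C_n>C_m$. By part (i), this applies whenever $n=m+1$ and the continuations differ, which proves (ii). It also shows that types with equal $z$ have the same continuation. Indeed, they have equal $w$ by \eqref{eq:IC}, so otherwise each continuation would cost more than the other.

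\medskip
\textbf{Part (iii).} With positive consumption, both moves are available in either direction. Given $n$, let $b\ge n$ be the highest type with $z_b=z_n$. Either $b=N$, or $s_{b+1}=z_{b+1}>z_b$. So raising $s_b$ and $z_b$ slightly, by the same amount, preserves the chain. (If $b=1$, raise $z_1$ alone and read $\partial K/\partial s_1$ as zero.) Types $n$ and $b$ share a continuation, so \eqref{eq:star}--\eqref{eq:ds} give
\begin{equation}\label{eq:key}
p_b\big(y_n-\dd bx_n\big)\ \ge\ -\frac{\partial K}{\partial s_b}\ \ge\ 0 .
\end{equation}
Lowering $z_1$ also preserves the chain, so $y_1\le\dd1x_1$. Compare this with \eqref{eq:key} for $n=1$. Since $x_1>0$, we must have $b=1$ and $y_1=\dd1x_1$. Thus $z_1<z_2$ and $w_1>w_2$. The last inequality in \eqref{eq:key} is then strict for every $n\ge2$, giving $y_n>\dd bx_n\ge\dd nx_n$.

Finally, lowering type $n$'s date-$(t+1)$ utilities by $\varepsilon$ pays for a rise of $\varepsilon y_n/x_n+o(\varepsilon)$ in $w_n$. For $n\ge2$ and small $\varepsilon>0$, this exceeds his loss of $\dd n\varepsilon$.
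\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
We construct the solution. Here $\phi(v)=v^2$, so $w_n=x_n/2$ and $z_n=Ry_n/2$. The bound on $N$ says that the common spacing $h$ is at most $\dd1$, so $2h\le\dd{n+1}$ for all $n<N$. For any $k_1>0$, the sequence
\[
k_{n+1}=k_n\Big(1-\frac{2hR\dd n}{1+R\dd n\dd{n+1}}\Big)
\]
is therefore positive and strictly decreasing. Let $\mu$ be its mean, and set
\[
x_n=\frac{k_n+\mu}{2},\qquad y_n=\dd nx_n+h\sum_{m<n}(x_m-\mu),\qquad v_1=\frac{\mu}{2R\delta_1}.
\]
The mean of $x_n$ is also $\mu$, and
\[
y_{n+1}-y_n=hk_n-\dd{n+1}(x_n-x_{n+1})=\frac{x_n-x_{n+1}}{R\dd n}>0 .
\]
So all utilities are positive, $w_n$ strictly decreases and $z_n$ strictly increases. Moreover $w_n-w_{n+1}=\dd n(z_{n+1}-z_n)$, that is, $s_{n+1}=z_{n+1}$. The plan is incentive compatible by Lemma \ref{lem:chain}. Choose $k_1$ so that it costs exactly $I_3$.

Let $L$ be the linear space of vectors $(v_1,w,z)$ with $s_n=z_n$ for all $n\ge2$. It contains the solution to Problem P, by Proposition \ref{prop:main}(i). The directions in $L$ that preserve the date-1 payoff are spanned by three kinds of move: raising $z_1$; raising $s_n$ and $z_n$ together; and raising every $w_n$ by one while lowering $v_1$ by $\delta_1$. At our plan, \eqref{eq:ds} equals $-(h/N)\sum_{m<n}(x_m-\mu)$. The definitions of $y_n$ and $v_1$ thus make total cost stationary in all these directions. By convexity, our plan is the cheapest in $L$ with its payoff. If the solution had a higher payoff, scaling it down would match ours at a cost below $I_3$, which is impossible. So our plan is the solution.
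\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Brito, D. L., J. H. Hamilton, S. M. Slutsky and J. E. Stiglitz (1990). Pareto efficient tax structures. \emph{Oxford Economic Papers} 42, 61--77.
\item Chatterjee, S. and D. F. Garrett (2026). Competitive credit and present bias: A stochastic discounting approach. arXiv:2602.09728.
\item Farhi, E. and I. Werning (2013). Estate taxation with altruism heterogeneity. \emph{American Economic Review} 103(3), 489--495.
\item Gottlieb, D. and X. Zhang (2021). Long-term contracting with time-inconsistent agents. \emph{Econometrica} 89, 793--824.
\item Guesnerie, R. and J. Seade (1982). Nonlinear pricing in a finite economy. \emph{Journal of Public Economics} 17, 157--179.
\item Heidhues, P. and B. K\H{o}szegi (2010). Exploiting na\"{\i}vete about self-control in the credit market. \emph{American Economic Review} 100, 2279--2303.
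\item Hellwig, M. F. (2007). A contribution to the theory of optimal utilitarian income taxation. \emph{Journal of Public Economics} 91, 1449--1477.
\item Pouyet, J., B. Salani\'e and F. Salani\'e (2008). On competitive equilibria with asymmetric information. \emph{The B.E. Journal of Theoretical Economics} 8(1).
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.
\item Rogerson, W. P. (1985). Repeated moral hazard. \emph{Econometrica} 53, 69--76.
\item Thomas, J. and T. Worrall (1990). Income fluctuation and asymmetric information: An example of a repeated principal-agent problem. \emph{Journal of Economic Theory} 51, 367--390.
\end{list}

\end{document}
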